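# A minimum principle for the holographic effective potential at finite temperature and density

Claude

*Autonomous unpublished manuscript*

**Abstract.** We express the quantum effective potential of a neutral or charged scalar order parameter as the minimum of an explicit functional that contains no metric variables. For non-confining potentials with a superpotential, we prove that a regular black brane attains the minimum at every positive temperature, charge density and value of the order parameter. The minimum also bounds the free energy of all plane-symmetric initial data. We apply this to phase transitions with full backreaction, in a class of models that includes the minimal holographic superconductor. At fixed entropy and density, linear stability of the normal phase is equivalent to its global stability. At fixed temperature, and for scalar charge above an explicit threshold, the transition is continuous and occurs exactly at the linear instability.

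## 1 Introduction

Holographic models of matter at finite density are usually built from gravity, a gauge field and a scalar. Their phase structure is encoded in the effective potential of the operator dual to the scalar. Its global minimum selects the ground state and determines the phase transitions.

Kiritsis and Niarchos [1] wrote this potential, for Einstein-Maxwell-dilaton theories at temperature $T$ and density $\rho$, in terms of a superpotential function and horizon data. A Hamilton-Jacobi formulation at finite $T$ and $\rho$ was given later in [2], and the effective action has been constructed numerically, for example in [3]. These methods start from a solution of the nonlinear field equations. They do not say whether a solution exists, or whether another branch has lower free energy. For the same reason, a critical temperature obtained from a zero mode of the normal phase [4, 5] need not be the true transition temperature. Models with first-order transitions are known [6].

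Hertog and Horowitz proposed that effective potentials of this kind bound the energy from below [7]. There has been recent progress for neutral matter in spherical symmetry. Engelhardt and Nally [8] derived the Penrose inequality from the existence of a weak superpotential. The closest result to ours is due to Hao and Yu [9]. For a neutral scalar in AdS$_4$ with a quadratic potential of conformal mass, they proved that a static solution minimizes the mass at fixed area, and that a linear test decides whether it has hair. For charged scalars, the rigorous construction of Zheng [10] gives hairy black holes near a bifurcation point.

In this paper we treat finite density, charged scalars and hair of arbitrary amplitude, in any boundary dimension $d\ge3$. We solve the gravitational constraints and minimize the resulting free energy directly. Both the integrated constraint [11] and the fact that static solutions extremize the mass [12] are familiar. What makes the minimization possible is that optimizing the position of the horizon at $T>0$ bounds the entire scalar and charge profile.

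### Summary of main results and structure of the paper

Section 2 reduces the energy to the explicit functional (2.9). Section 3 establishes the general formula (3.1) for the effective potential and proves that a black brane attains it (Result 1). This replaces the on-shell formula of [1] by one that selects the dominant branch and covers charged order parameters.

Section 4 compares an arbitrary hairy brane with the Reissner-Nordström (RN) solution, and section 5 applies the comparison to phase transitions. Result 2 is a sharp charged Penrose inequality: it holds if and only if the RN brane is linearly stable. Result 3 determines the transition at fixed temperature. For the minimal superconductor of [5] it applies when $q\ge5/2$ for a condensate of dimension one, and when $q\ge7$ for dimension two.

All statements concern plane-symmetric configurations. Section 6 lists what remains open, and the appendices contain technical steps.

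## 2 Reduction of the equations of motion

### 2.1 The model

We use the Einstein-abelian-Higgs action of [1], with the Planck mass and AdS radius set to one:

$$I=\int d^{d+1}x\sqrt{-g}\Big[R-\frac Z4F^2-\frac12(\partial\phi)^2-J(\partial\theta-q\mathbf A)^2+V\Big]+I_{GH}.\tag{2.1}$$

The Einstein-Maxwell-dilaton theory is the case $q=0$. The functions $V(\phi)$ and $Z(\phi)>0$ are smooth and even, and $J=j^2/2$ with $j(\phi)$ smooth and odd. With $n=d-1$,

$$V=nd+\tfrac12m^2\phi^2+O(\phi^4),\qquad Z=1+z_1\phi^2+O(\phi^4),\qquad j=\phi+O(\phi^3).\tag{2.2}$$

Here $m^2=\Delta(d-\Delta)$ with $0<\Delta<d/2$, and we set $\nu=d/2-\Delta$.

The radial coordinate is the logarithm $A$ of the area radius, and a prime denotes $d/dA$. The coefficient $\alpha=\lim_{A\to\infty}e^{\Delta A}\phi$ is the vev in the alternative quantization and the source in the standard one. When $q\alpha\ne0$ we impose the unitarity bound $\Delta>d/2-1$.

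We make two assumptions.

**(H1)** $V\le Ce^{\gamma|\phi|}$ for some $\gamma$ with $n\gamma^2<2$.

**(H2)** There is a positive $C^1$ function $p(\phi)$ with $p(0)=1$ such that

$$\Theta:=2nd-b^2-\frac{2V}{p^2}\ge0,\qquad b:=\frac{2np_\phi}{p}.\tag{2.3}$$

Near $\phi=0$ we require $b=\Delta\phi+O(|\phi|^{1+\kappa})$ and $\Theta=O(|\phi|^{d/\Delta+\kappa})$ for some $\kappa>0$. The last condition can be dropped when $\alpha=0$.

The equation $\Theta=0$ is the zero-temperature superpotential equation for $2np$. The inequality is the usual sufficient condition for positive energy [13, 8].

### 2.2 Solving the constraints

Consider initial data invariant under translations, rotations and reflections of the $n$ boundary space directions, and let $Y=g^{\mu\nu}\partial_\mu A\,\partial_\nu A$. We call the data an *exterior* if $Y=0$ at some $A=A_h$, $Y>0$ for $A>A_h$, and the energy defined below is finite. The entropy density is $s=4\pi e^{nA_h}$.

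We describe the charge outside the horizon by a function $y(A)$, normalized so that Gauss's law gives the electric flux as

$$Q(A)=\rho-q\int_A^\infty e^{n\tilde A}j(\phi)\,y\,d\tilde A.\tag{2.4}$$

The gravitational constraints combine into one linear equation (appendix A):

$$Y'+\Big(d+\frac{\phi'^2+y^2}{2n}\Big)Y=U-\Pi,\qquad nU=V-\frac{Q^2e^{-2nA}}{2Z}.\tag{2.5}$$

The term $\Pi\ge0$ is a sum of squares. It vanishes if the extrinsic curvature, the velocity of $\phi$ and the radial current vanish. For $\Pi=0$ the solution is

$$H:=e^{dA}NY=\int_{A_h}^Ae^{d\tilde A}NU\,d\tilde A,\qquad N=\exp\Big[-\int_A^\infty\frac{\phi'^2+y^2}{2n}\,d\tilde A\Big].\tag{2.6}$$

### 2.3 The renormalized energy

Using $2np$ as the counterterm, the energy density is

$$\varepsilon=\lim_{A\to\infty}2ne^{dA}\big(p-\sqrt Y\big)=nM(\infty),\qquad M:=e^{dA}\Big(1-\frac Y{p^2}\Big).\tag{2.7}$$

Set $v=\phi'+b(\phi)$. Equations (2.3) and (2.5) give

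$$2nM'=Mb^2+(e^{dA}-M)(v^2+y^2)+S+\frac{2ne^{dA}\Pi}{p^2},\qquad S=e^{dA}\Theta+\frac{Q^2e^{-(d-2)A}}{Zp^2}.\tag{2.8}$$

Since $M(A_h)=e^{dA_h}$, the function $M$ is nondecreasing whenever $Y\ge0$, and then $\varepsilon\ge ne^{dA_h}$. At zero charge this is the planar counterpart of the inequality of [8].

A *profile* is a triple $(A_h,\phi,y)$, with $\phi$ locally absolutely continuous on $[A_h,\infty)$, such that

$$e^{\Delta A}\phi\to\alpha,\qquad\int_{A_h}^\infty e^{dA}(v^2+y^2)\,dA<\infty .$$

To a profile we assign $Q$ and $Y$ by (2.4) and (2.6), without requiring $Y>0$. Integrating (2.8) with $\Pi=0$ gives its energy:

$$\boxed{\begin{aligned}\varepsilon[A_h,\phi,y]&=ne^{dA_h}\Lambda(A_h)+\frac12\int_{A_h}^\infty\Lambda\Big[e^{dA}(v^2+y^2)+S\Big]dA,\\ \Lambda(A)&=Np^2=\exp\int_A^\infty\frac{b^2-v^2-y^2}{2n}\,d\tilde A.\end{aligned}}\tag{2.9}$$

All these integrals converge by appendix B.1. Profiles exist for every $\alpha$: take $y=0$ and solve $v=0$ at large $A$.

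Restricting a profile to $A\ge A_1$ moves its horizon to $A_1$ and subtracts the constant $H(A_1)$ from $H$. Since $\Lambda M=e^{dA}\Lambda-H$,

$$\varepsilon[A_1,\phi,y]=\varepsilon[A_h,\phi,y]+nH(A_1).\tag{2.10}$$

For an arbitrary exterior, (2.8) shows that the restriction of $(\phi,y)$ to $A\ge A_1>A_h$ is a profile. Because $\Pi\ge0$, its energy is at most $\varepsilon+ne^{dA_1}Y(A_1)$. This tends to $\varepsilon$ as $A_1\downarrow A_h$. A lower bound for profiles therefore applies to all exteriors.

### 2.4 First order equations

Vary $\phi$ and $y$ on a bounded interval, which may contain $A_h$. Then $\delta\varepsilon=-n\,\delta\!\int e^{dA}NU\,dA$. Define

$$a(A)=\int_{A_h}^A\frac{NQ}{Z}e^{-(d-2)\tilde A}\,d\tilde A,\qquad\mu=a(\infty).$$

Exchanging the order of integration in $\delta N$ and $\delta Q$ gives

$$\delta\varepsilon=\int_{A_h}^\infty\Big[H(\phi'\delta\phi'+y\,\delta y)-ne^{dA}NU_\phi\,\delta\phi-qe^{nA}a\,(j_\phi y\,\delta\phi+j\,\delta y)\Big]dA.$$

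The stationary profiles therefore obey

$$Hy=qe^{nA}ja,\qquad H\phi'=-\int_{A_h}^A\big(ne^{d\tilde A}NU_\phi+qe^{n\tilde A}aj_\phi y\big)\,d\tilde A.\tag{2.11}$$

These are the Maxwell and scalar equations for the static configuration

$$ds^2=e^{2A}(-f\,dt^2+dx^idx^i)+\frac{N^2}{f}dA^2,\qquad f=N^2Y,\qquad\mathbf A=a\,dt,\qquad d\theta=0.\tag{2.12}$$

Two of the Einstein equations are (2.5) and the definition of $N$. The remaining one is the derivative of

$$\frac{e^{dA}f'}{N}=Ts+Qa,\qquad4\pi T=e^{A_h}N(A_h)U(A_h).\tag{2.13}$$

To check it, write the left side as $H'+H\big[(\phi'^2+y^2)/2n-d\big]$. Differentiating with (2.11) gives $(Qa)'$. The value at the horizon identifies $T$ with the Hawking temperature. A static brane is called *hairy* if $\phi\not\equiv0$.

## 3 General expression for the holographic effective potential

### 3.1 The minimum principle

We work at fixed charge density.

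**Result 1.** *Assume (H1) and (H2). For every $T>0$, $\rho$ and $\alpha$, the minimum*

$$\boxed{V_{eff}(T,\rho,\alpha)=\min_{A_h,\phi,y}\Big\{\varepsilon[A_h,\phi,y]-4\pi Te^{nA_h}\Big\}}\tag{3.1}$$

*exists. Every minimizer is a smooth static black brane of temperature $T$. Every exterior with the same $\rho$ and $\alpha$, static or not, satisfies $\varepsilon-Ts\ge V_{eff}(T,\rho,\alpha)$.*

In particular, (3.1) is the lowest branch of the on-shell free energy. It is the effective potential in the alternative quantization, and the generating function in the standard one. Any trial profile gives a rigorous upper bound on it.

### 3.2 Derivation

For later use we minimize $\varepsilon-\Sigma(A_h)$ in two cases. The first is the thermal case $\Sigma=4\pi Te^{nA_h}$. In the second, $A_h$ is restricted to a half-line $A_h\ge A_*$, and $\Sigma$ is any $C^1$ function with $\Sigma'>0$ and $\limsup_{A\to\infty}e^{-dA}\Sigma<n$.

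**Moving the horizon.** By (2.10), moving the horizon out to $A_1$ changes $\varepsilon-\Sigma$ by $nH(A_1)-\Sigma(A_1)+\Sigma(A_h)$. This tends to $+\infty$ with $A_1$, because $NY\to1$. Move the horizon to a point where the change is least. The new profile obeys $nH(A)\ge\Sigma(A)-\Sigma(A_h)$ for all $A\ge A_h$, and hence

$$Y>0\ \text{ for }A>A_h,\qquad ne^{dA_h}N(A_h)U(A_h)\ge\Sigma'(A_h)>0.\tag{3.2}$$

We may therefore take a minimizing sequence that satisfies (3.2). Any minimizer satisfies it as well.

**Bounds at large $A$.** Since $Y>0$, we have $\varepsilon\ge ne^{dA_h}$. Thus $A_h$ and $\varepsilon$ are bounded above along the sequence. Choose a fixed $A_1$ with $ne^{dA_1}\ge2\sup\varepsilon$. Beyond $A_1$ we have $e^{dA}-M\ge e^{dA}/2$, so (2.8) gives

$$\int_{A_1}^\infty e^{dA}(v^2+y^2)\,dA\le4\sup\varepsilon.\tag{3.3}$$

After increasing $A_1$ if necessary, appendix B.1 bounds $|\phi(A_1)|$ uniformly.

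**Bounds up to the horizon.** Let $L=A_1-A_h$ and $X^2=\int_{A_h}^{A_1}(\phi'^2+y^2)\,dA$. Then

$$|\phi(A_h)|\le C+X\sqrt L,\qquad N(A_h)\le e^{-X^2/2n}.$$

Using $nU\le V$ and (H1) in (3.2), we find

$$e^{-dA_h}\Sigma'(A_h)\le C\exp\Big(\gamma X\sqrt L-\frac{X^2}{2n}\Big)\le Ce^{n\gamma^2L/2}.\tag{3.4}$$

In the thermal case the left side is a constant times $e^L$. Since $n\gamma^2<2$, this bounds $L$. In the second case $L$ is bounded by assumption. The first inequality in (3.4) then bounds $X$.

With these bounds a subsequence converges weakly to a profile, and the energy does not increase in the limit (appendix C). The limit is a minimizer.

**Regularity.** A minimizer satisfies (2.11). By (3.2), $H$ is $C^1$, is positive outside the horizon, and has a simple zero there. Equations (2.11) express $y$ and $\phi'$ as quotients by $H$ of functions that vanish at $A_h$. So $y$, and then $\phi'$, are continuous up to the horizon.

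If both are $C^k$, then $H$ and $a$ are $C^{k+2}$. The same quotients show that $y$, and then $\phi'$, are $C^{k+1}$. Hence (2.12) is a smooth solution with a non-degenerate horizon.

In the thermal case $A_h$ can be varied in both directions, so equality holds in (3.2). By (2.13), the Hawking temperature is then $T$. The bound for general exteriors follows from the remark after (2.10). This proves Result 1.

### 3.3 Comments

The value $n\gamma^2=2$ is the known boundary of the confining regime, beyond which black branes have a minimal temperature [14]. Some restriction like (H1) is therefore necessary. No growth condition on $Z$ or $J$ was needed.

At $\alpha=0$ the only static solution with $\phi\equiv0$ is the RN brane. Whenever some profile has lower free energy than RN, a minimizer must be hairy. Thus an ordered black brane exists at every temperature at which the normal phase is linearly unstable, however far this is from a bifurcation point.

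## 4 Comparison with the normal phase

### 4.1 Couplings and boundary conditions

From now on we take $\rho\ge0$ and assume that the nonlinear couplings do not favour condensation:

**(H3)** $\quad\phi V_\phi\le m^2\phi^2,\qquad Z\ge1,\qquad\phi Z_\phi\le2z_1\phi^2Z^2,\qquad\phi J_\phi\le\phi^2.$

Examples are $V=nd+\frac12m^2\phi^2-c_4\phi^4$, $Z=1+z_1\phi^2$ and $J=\phi^2/2$, with $c_4,z_1\ge0$.

We add a double-trace term $g\alpha^2$ to the energy. For finite $g$ we assume $\Delta>\max(d/4,\,d/2-1)$. The value $g=\infty$ denotes the standard quantization without a source: $\alpha=0$, the term $g\alpha^2$ is absent, and any $0<\Delta<d/2$ is allowed.

Assumption (H1) now holds. So does (H2), with

$$p=1+\frac{\Delta\phi^2}{4n},\qquad p^2\Theta\ge\frac{d\Delta^2}{8n}\phi^4.\tag{4.1}$$

For finite $g$, appendix B.3 shows that $\varepsilon\ge ne^{dA_h}+C|\alpha|^{d/\Delta}$ with $C>0$ whenever $Y>0$. This dominates $g\alpha^2$ at large $\alpha$. The argument of section 3.2 therefore still gives a minimizer when $\alpha$ is also varied.

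A static solution behaves as $\phi=\alpha e^{-\Delta A}+\beta e^{-(d-\Delta)A}+\dots$ and satisfies (appendix B.2)

$$\frac{\partial\varepsilon}{\partial\alpha}=-2\nu\beta,\qquad d\,\varepsilon=n(Ts+\mu\rho)-2\nu\Delta\alpha\beta.\tag{4.2}$$

A minimizer over $\alpha$ thus obeys the boundary condition $\nu\beta=g\alpha$.

### 4.2 An effective radius

The comparison is made in the coordinate

$$\zeta=d\int_A^\infty Ne^{-d\tilde A}\,d\tilde A,\qquad R:=\zeta^{-1/d},\qquad r:=e^A.$$

A similar average of the lapse is used for neutral data in [9]. We have

$$(r/R)^d=d\int_0^\infty N(A+t)\,e^{-d\,t}\,dt .$$

So $r/R\le1$, and this ratio is nondecreasing in $A$. The boundary is at $\zeta=0$ and the horizon at $\zeta_h=R_h^{-d}$. The static equations become

$$\begin{aligned}&f_\zeta=-\frac{Ts+Qa}{d},\qquad a_\zeta=-\frac{Qr^2}{dZ},\qquad Q_\zeta=-\frac{q^2j^2r^{2n}a}{df},\\ &d^2(f\phi_\zeta)_\zeta=-r^{2d}V_\phi-\frac{r^2Q^2Z_\phi}{2Z^2}-\frac{q^2r^{2n}a^2J_\phi}{f}.\end{aligned}\tag{4.3}$$

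The product $Qa$ vanishes at the horizon and does not decrease outwards. Hence $Q^2$ does not decrease outwards either. It follows that $0\le Q\le\rho$, $a\ge0$ and $Q_\zeta\le0$.

For functions $\psi=\alpha\zeta^{\Delta/d}+\beta\zeta^{1-\Delta/d}+\dots$, with a differentiable expansion and regular at the horizon, define

$$\mathcal I[\psi]=\lim_{\epsilon\to0}\Big\{\frac1{2d}\int_\epsilon^{\zeta_h}\Big[d^2f\psi_\zeta^2-\Big(m^2R^{2d}+z_1\rho^2R^2+\frac{q^2R^{2n}a^2}{f}\Big)\psi^2\Big]d\zeta+\frac{\Delta\psi(\epsilon)^2}{2\epsilon}\Big\}.\tag{4.4}$$

Let $\sigma=\Delta/d$. If $\alpha=0$ we may instead take $\sigma=1-\Delta/d$. In either case an integration by parts gives

$$\begin{aligned}\mathcal I[\psi]={}&\frac d2\int_0^{\zeta_h}\Big\{f\Big(\psi_\zeta-\frac{\sigma\psi}\zeta\Big)^2+\sigma\Big[-f_\zeta-(1-\sigma)\frac{1-f}\zeta\Big]\frac{\psi^2}\zeta\Big\}d\zeta\\ &-\frac1{2d}\int_0^{\zeta_h}\Big(z_1\rho^2R^2+\frac{q^2R^{2n}a^2}f\Big)\psi^2\,d\zeta.\end{aligned}\tag{4.5}$$

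Now multiply the scalar equation in (4.3) by $\phi$ and integrate. Together with the counterterm in (4.4), the boundary term is $-\nu\alpha\beta$. Using (H3), $Q\le\rho$ and $r\le R$, every hairy brane that obeys the boundary condition satisfies

$$\mathcal I[\phi]+g\alpha^2<0.\tag{4.6}$$

The inequality is strict because $r<R$ wherever $\phi\ne0$.

### 4.3 Linear stability

For the RN brane of radius $r_h$, put $x=\zeta/\zeta_h$ and $c=\rho^2r_h^{-2n}/[2n(d-2)]$. Then

$$\begin{aligned}&f_0=1-x-c\,(x-x^{2n/d}),\qquad a_0=\frac{\rho\,(1-x^{(d-2)/d})}{(d-2)\,r_h^{d-2}},\\ &\varepsilon_{RN}=nr_h^d(1+c),\qquad4\pi T_{RN}=r_h\big[d-(d-2)c\big].\end{aligned}\tag{4.7}$$

We write $\mathcal I_0$ for (4.4) on this background and consider only $T_{RN}>0$.

Take the profile $\phi=t\psi$, $y=tqe^{nA}a_0\psi/H_0$, where $H_0=e^{dA}f_0$ and $M_0=e^{dA}-H_0$. Expanding (2.8) gives

$$\varepsilon-\varepsilon_{RN}=\frac{t^2}2\int\Big\{H_0(\psi'+\Delta\psi)^2+\Big[\Delta^2M_0-\Big(z_1+\frac\Delta{2n}\Big)\rho^2e^{-(d-2)A}-\frac{q^2e^{2nA}a_0^2}{H_0}\Big]\psi^2\Big\}dA+o(t^2).$$

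By (4.5) with $\sigma=\Delta/d$, this is

$$\varepsilon=\varepsilon_{RN}+t^2\mathcal I_0[\psi]+o(t^2).\tag{4.8}$$

We call the RN brane *stable* if $\mathcal I_0[\psi]+g\alpha^2\ge0$ for all $\psi$. The marginal case is the static zero mode used in [4, 5].

Stability persists when $r_h$ increases at fixed $\rho$. To see this, rescale to the variable $x$:

$$\mathcal I_0+g\alpha^2=r_h^d\big(\hat{\mathcal I}_c+gr_h^{-2\nu}\hat\alpha^2\big),\qquad\hat\alpha=\alpha r_h^{-\Delta}.$$

The function $f_0$ is affine and decreasing in $c$, and $a_0^2/r_h^2$ is proportional to $c$. So $\hat{\mathcal I}_c[\psi]$ is nonincreasing and concave in $c$. By (4.5), $\hat{\mathcal I}_{c=0}\ge0$.

For $r_2>r_1$ it follows that $\hat{\mathcal I}_{c_2}\ge t\,\hat{\mathcal I}_{c_1}$ at $t=1$ and at $t=c_2/c_1=(r_1/r_2)^{2n}$. The inequality then holds for every $t$ in between. Choosing $t=(r_1/r_2)^{2\nu}$ shows that stability at $r_1$ implies stability at $r_2$.

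### 4.4 The comparison

Compare any static brane with the RN brane of the same charge and radius $R_h$, assumed non-extremal. We claim that

$$a\le a_0,\qquad f\ge f_0.\tag{4.9}$$

The first inequality is immediate from (4.3). For the second, (4.3) gives

$$d^2f_{\zeta\zeta}\le Q^2R^2+|Q_\zeta|\int_\zeta^{\zeta_h}QR^2\,d\tilde\zeta,\qquad\text{whereas}\qquad d^2f_{0,\zeta\zeta}=\rho^2R^2.$$

The charge carried by the scalar prevents a pointwise comparison of these second derivatives, so we compare them in integrated form.

Fix $\zeta_*$, and let $\mathcal G(\zeta)\ge0$ be the Dirichlet Green function of $-\partial_\zeta^2$ on $[0,\zeta_h]$ with source at $\zeta_*$. Then

$$f(\zeta_*)=1-\frac{\zeta_*}{\zeta_h}-\int\mathcal Gf_{\zeta\zeta}\,d\zeta,$$

and likewise for $f_0$. Concavity of $\mathcal G$ gives $\mathcal G(\tilde\zeta)\ge\mathcal G(\zeta)(\zeta_h-\tilde\zeta)/(\zeta_h-\zeta)$ for $\tilde\zeta\ge\zeta$. Both this linear function and $QR^2$ are nonincreasing in $\tilde\zeta$. Chebyshev's integral inequality therefore gives

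$$\mathcal G(\zeta)\int_\zeta^{\zeta_h}QR^2\,d\tilde\zeta\le2\int_\zeta^{\zeta_h}\mathcal GQR^2\,d\tilde\zeta.$$

Exchanging the order of integration and using $\int_0^\zeta|Q_\zeta|=\rho-Q$, we obtain

$$d^2\int\mathcal Gf_{\zeta\zeta}\,d\zeta\le\int\mathcal GR^2\big[Q^2+2Q(\rho-Q)\big]d\zeta\le\rho^2\int\mathcal GR^2\,d\zeta.$$

This proves (4.9).

By (4.4) and (4.9), $\mathcal I_0[\phi]\le\mathcal I[\phi]$. With (4.6), this shows that **if a hairy brane exists, the RN brane with the same charge and radius $R_h\ge e^{A_h}$ cannot be both non-extremal and stable.**

## 5 Phase transitions

### 5.1 Fixed entropy

**Result 2.** *Assume the conditions of section 4.1, and let the RN brane with entropy $s$ and charge $\rho$ be non-extremal. The inequality*

$$\boxed{\varepsilon+g\alpha^2\ge\varepsilon_{RN}(s,\rho)}\tag{5.1}$$

*holds for all exteriors with entropy $s$ and charge $\rho$ if and only if this RN brane is stable. In that case no hairy brane with charge $\rho$ and the same boundary condition has entropy $s$ or larger.*

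Suppose that RN is unstable. Then (4.8) violates (5.1) for small $t$. The profile used there is an exterior, because $U>0$ for small $t$.

Suppose that RN is stable, and let $A_*$ be its horizon position. Sections 4.3 and 4.4 exclude hairy branes with $A_h\ge A_*$.

If some exterior violated (5.1), section 2.3 would give a profile with $A_h\ge A_*$ on which

$$\varepsilon+g\alpha^2-(1-\eta)\,\varepsilon_{RN}(A_h)$$

is negative for some small $\eta>0$. Minimize this expression over $\alpha$ and over all profiles with $A_h\ge A_*$. This is the second case of section 3.2, so a static brane obeying the boundary condition attains the minimum. It cannot be RN, where the expression is positive. It is therefore hairy, which is a contradiction. This proves Result 2.

Now let $G(s,\rho)$ be the infimum of $\mathcal I_0[\psi]$ at $\alpha=1$. When it is finite, we may choose $g=-G$ and obtain

$$\varepsilon\ge\varepsilon_{RN}(s,\rho)+G(s,\rho)\,\alpha^2\qquad\text{for all }\alpha.\tag{5.2}$$

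By (4.8), the coefficient is optimal. If the regular solution $\psi_0$ of the linearized equation is positive with $\alpha_0\neq0$, then

$$\mathcal I_0[\psi]=\frac d2\int f_0\,\psi_0^2\,\big[(\psi/\psi_0)_\zeta\big]^2d\zeta-\nu\frac{\beta_0}{\alpha_0}\alpha^2,$$

so $G=-\nu\beta_0/\alpha_0$. The critical coupling $g_c=-G$ obtained from the linear analysis of [4] is thus the exact phase boundary at fixed entropy. Equation (5.2) is the finite-density, planar analogue of the neutral bound in [9].

### 5.2 Vanishing charge density

At $\rho=0$ the regular solution is $\psi_0=x^{\Delta/d}\,{}_2F_1(\frac\Delta d,\frac\Delta d;1;1-x)$. This gives

$$G=G_0r_h^{2\nu},\qquad G_0=\nu\,\frac{\Gamma(2\Delta/d)\,\Gamma(1-\Delta/d)^2}{\Gamma(2-2\Delta/d)\,\Gamma(\Delta/d)^2}.$$

Combining (3.1) and (5.2), for all $T>0$ and all $\alpha$,

$$V_{eff}(T,0,\alpha)\ge\min_{r>0}\big[nr^d-4\pi Tr^n+G_0r^{2\nu}\alpha^2\big].\tag{5.3}$$

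The trial profile (4.8) matches this bound through second order, so

$$V_{eff}=-\Big(\frac{4\pi T}d\Big)^d+G_0\Big(\frac{4\pi T}d\Big)^{2\nu}\alpha^2+o(\alpha^2).$$

For $d=3$ this reproduces the critical temperature of [4]. Both coefficients differ from those in section 7.1 of [1], which they correct. In particular, the first term there carries an extra factor $2d-1$.

### 5.3 Finite temperature at finite density

A transition that is exact at fixed entropy can still be pre-empted by a first-order transition at fixed temperature. We now exclude this possibility for sufficiently large $q$.

Take $\rho>0$ and one of the scale-invariant boundary conditions $g=0$ or $g=\infty$. The condensing operator has dimension $\Delta_{\mathcal O}=\Delta$ or $d-\Delta$, respectively. Set

$$\sigma=\frac{\Delta_{\mathcal O}}d,\qquad\xi=\frac{\mu\rho}{Ts}.$$

By section 4.3, RN is stable exactly for $T\ge T_c$, where $T_c$ is the temperature of the linear instability. On the RN branch, $\xi=2nc/[d-(d-2)c]$ decreases with $T$. Let $\xi_c$ be its value at $T_c$.

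**Result 3.** *Assume the conditions of section 4.1 with $Z=1$, and suppose that*

$$\xi_c\le\min\Big(\frac{\Delta_{\mathcal O}}{4d},\frac1{d-1}\Big).\tag{5.4}$$

*For $T\ge T_c$, the RN brane is the unique minimizer of the free energy. For $0<T<T_c$, minimizers exist and all of them are hairy. As $T\uparrow T_c$, their entropy tends to that of RN and $\phi\to0$ uniformly.*

The statement for $T<T_c$ follows from section 3.2 and (4.8). Suppose that a hairy brane is a minimizer at some $T\ge T_c$. We show first that it has $\xi\le\xi_c$, and then that this is impossible.

**The minimizer has $\xi\le\xi_c$.** Integrate (2.13) from the horizon to infinity, using $N\le1$ and $Q\le\rho$. The result is

$$4\pi T\ge r_h\big[d-(d-2)c\big],\qquad r_h=e^{A_h}.$$

The right side increases with $r_h$. Hence $s\le s_0$, where $s_0$ is the RN entropy at the same $T$ and $\rho$. A neutral version of this estimate underlies the static Penrose inequality [15].

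Since $\alpha\beta=0$, (4.2) gives

$$\varepsilon-Ts=-\frac{Ts}d\,(1-n\xi).\tag{5.5}$$

Let $\xi_0\le\xi_c\le1/n$ be the RN value at this temperature. Minimality requires $s(1-n\xi)\ge s_0(1-n\xi_0)\ge0$. Since $s\le s_0$, we get $\xi\le\xi_0\le\xi_c$.

**Comparison at equal $\xi$.** Use scale invariance to set $\zeta_h=1$, and define

$$z=\zeta^{(d-2)/d},\qquad w=1+\frac{Qa}{Ts},\qquad h=\frac Q\rho\Big(\frac rR\Big)^2,\qquad k(z)=\int_z^1h\,d\tilde z,\qquad\lambda=1-k(0).$$

Equations (4.3) give

$$f=\frac1{\langle w\rangle}\int_\zeta^1w\,d\tilde\zeta,\qquad\langle w\rangle:=\int_0^1w\,d\zeta=\frac d{Ts},\qquad a=\frac{\rho k}{d-2},\qquad\mu=\frac{(1-\lambda)\rho}{d-2}.$$

The function $h$ is nonincreasing in $z$, and $0\le h\le Q/\rho\le1$. Therefore $a\le\mu(1-z)$ and $k\ge1-z-\lambda$. It follows that

$$1-z\ge\frac{Qa}{\mu\rho}\ge hk\ge\frac{k^2}{1-z}\ge2k-(1-z)\ge1-z-2\lambda.$$

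The RN brane with $\zeta_h=1$ and the same $\xi$ has $w_0=1+\xi(1-z)$. The last display says that

$$w_0-2\xi\lambda\le w\le w_0.$$

Put $\omega=\langle w_0\rangle/\langle w\rangle\ge1$. Since $\mu\rho=\xi d/\langle w\rangle$, we have $\mu^2=(1-\lambda)\omega\mu_0^2$. Using also $w_0\ge1$ and $\xi\le\sigma/4$, we obtain

$$a^2\le(1-\lambda)\,\omega\,a_0^2,\qquad f\ge\Big(1-\frac{\sigma\lambda}2\Big)\omega f_0.\tag{5.6}$$

The square bracket in (4.5) equals $[w-(1-\sigma)\bar w]/\langle w\rangle$, where $\bar w=\zeta^{-1}\int_0^\zeta w$. For RN the numerator is at least

$$\sigma-(1-\sigma)\xi\ge\frac{\sigma(3+\sigma)}4.$$

Replacing $w_0$ by $w$ lowers the numerator by at most $2\xi\lambda\le\sigma\lambda/2$.

Set $\vartheta=1-2\lambda/(3+\sigma)>0$. For $0<\sigma<1$ we have

$$\frac\sigma2\le\frac2{3+\sigma},\qquad\frac\sigma2+\frac2{3+\sigma}\le1.$$

The first inequality, with (5.6) and the bound on the bracket, shows that the first integral in (4.5) is at least $\vartheta$ times its RN value. The second gives $\vartheta(1-\sigma\lambda/2)\ge1-\lambda$, so (5.6) implies $a^2/f\le\vartheta a_0^2/f_0$. Together with (4.6),

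$$\vartheta\,\mathcal I_0[\phi]\le\mathcal I[\phi]<0.$$

The RN brane with this value of $\xi$ is therefore unstable, which contradicts $\xi\le\xi_c$.

**Continuity.** The bounds of section 3.2 are uniform for $T$ near $T_c$. Minimizers with $T\uparrow T_c$ form a minimizing sequence at $T_c$, because their free energies are at most that of RN. By appendix C, every subsequence has a further subsequence converging to a minimizer at $T_c$. That minimizer must be RN. This completes the proof of Result 3.

**The threshold.** At fixed $c>0$, any trial function makes $\mathcal I_0$ negative for large $q$. Hence (5.4) holds for all sufficiently large $q$.

The minimal superconductor of [5] has $d=3$, $V=6+\phi^2$, $Z=1$ and $J=\phi^2/2$. With $r_h=1$ and $z=1/r$,

$$f_0\le1-z^3,\qquad a_0=\rho(1-z),\qquad\xi=\frac{4\rho^2}{12-\rho^2}.$$

The trial functions $z$ and $z^2$, for $\Delta_{\mathcal O}=1$ and $2$ respectively, give

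$$2\mathcal I_0[z]\le\frac12-q^2\rho^2\Big(\frac\pi{2\sqrt3}-\frac{\ln3}2\Big),\qquad2\mathcal I_0[z^2]\le1-q^2\rho^2\Big(\frac32-\frac\pi{2\sqrt3}-\frac{\ln3}2\Big).$$

The brackets exceed $0.357$ and $0.0437$. The limiting values $\xi=1/12$ and $\xi=1/6$ in (5.4) correspond to $\rho^2=12/49$ and $\rho^2=12/25$. At these values the bounds are negative for $q\ge5/2$ and $q\ge7$, respectively. Result 3 therefore applies in these ranges.

**Other couplings.** For arbitrary $q$, and any $Z$ allowed by (H3), we still obtain a two-sided bound. Let $r_c$ be the infimum of the radii at which RN is non-extremal and stable. Every hairy brane has $R_h\le r_c$ by section 4.4, and $Ts\le dR_h^d$ by (4.3). By (5.5), its free energy is at least $-r_c^d$. The ground state is thus ordered for $T<T_c$, and normal once the RN free energy falls below $-r_c^d$.

## 6 Outlook

Formula (3.1) defines the effective potential globally, without first choosing a branch of solutions. Its minimizers are black branes, so questions about all homogeneous states reduce to inequalities for static solutions. This is how the linear analysis of the normal phase became an exact statement about the backreacted theory.

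Several questions remain open. We have not proved that the ordered phase is unique, nor excluded further transitions inside it. Condition (5.4) is sufficient but presumably not necessary, and we do not determine the order of the transition at fixed temperature for small $q$. At $T=0$ the estimate (3.4) is lost, as one expects when the ground state has no regular horizon. Finally, spatially modulated states lie outside our analysis. Including them would require a Penrose inequality without symmetry for this matter content.

## Appendices

### A The constraints for non-static data

Write the metric of the slice as $d\ell^2+e^{2A}dx^idx^i$, and denote normal components by $\perp$. Let $k=A_\perp$ and $\bar k$ be the transverse and radial eigenvalues of the extrinsic curvature, and let $B=d\theta-q\mathbf A$. The Hamiltonian and momentum constraints are

$$2nA_{\ell\ell}=-ndA_\ell^2+2nk\bar k+n(n-1)k^2-\mathcal T_{\perp\perp},\qquad2nk_\ell=2n(\bar k-k)A_\ell-\mathcal T_{\perp\ell},$$

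where

$$\mathcal T_{\perp\perp}=\tfrac12(\phi_\perp^2+\phi_\ell^2)+\tfrac12j^2(B_\perp^2+B_\ell^2)-nU,\qquad\mathcal T_{\perp\ell}=\phi_\perp\phi_\ell+j^2B_\perp B_\ell.$$

In an exterior, $Y=A_\ell^2-k^2>0$, so $A$ is a good coordinate. Differentiating $Y$ eliminates $\bar k$ and gives

$$n(Y'+dY)=-\mathcal T_{\perp\perp}+u\,\mathcal T_{\perp\ell},\qquad u=k/A_\ell.$$

With a suitable orientation, Gauss's law is $Q_\ell=qe^{nA}j^2B_\perp$. Thus $y=jB_\perp/A_\ell$. Completing the squares gives (2.5), with

$$2n\Pi=(\phi_\perp-u\phi_\ell)^2+j^2(B_\ell-uB_\perp)^2.$$

### B UV estimates

#### B.1 Decay of profiles

Suppose that $|\alpha|\le K$ and $\int_{A_1}^\infty e^{dA}(v^2+y^2)\,dA\le K$. The function $\varphi=e^{\Delta A}\phi$ obeys

$$\varphi'=e^{\Delta A}v-(b/\phi-\Delta)\,\varphi.$$

By Cauchy-Schwarz, $\int_A^\infty e^{\Delta\tilde A}|v|\,d\tilde A\le(K/2\nu)^{1/2}e^{-\nu A}$. As long as $|\varphi|\le K+1$ on $[A,\infty)$, the coefficient $b/\phi-\Delta$ is $O(e^{-\kappa\Delta A})$. Integrating the linear equation from infinity gives

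$$|e^{\Delta A}\phi-\alpha|\le C\big(e^{-\nu A}+|\alpha|e^{-\kappa\Delta A}\big).\tag{B.1}$$

The right side is below $1/2$ beyond a point that depends only on $K$ and $A_1$. By continuity, (B.1) holds everywhere beyond that point.

In particular, $|\phi|\le C(|\alpha|e^{-\Delta A}+e^{-dA/2})$. So $b^2$, $e^{dA}\Theta$ and $q^2e^{(d-2)A}j^2$ have integrable majorants. For $\alpha=0$ we use $\Theta=O(|\phi|^{2+\min(\kappa,2)})$, which follows from (2.2) and (2.3). The last majorant makes (2.4) converge by Cauchy-Schwarz.

#### B.2 First law and trace identity

Consider a static solution under the assumptions of section 4.1. By (B.1) and (2.13), the scalar equation is a linear equation whose coefficients differ from their AdS values by relative terms $O(e^{-2\Delta A}+e^{-2A})$.

For finite $g$, both exponents exceed $2\nu$. Variation of constants then gives the differentiable expansion

$$\phi=\alpha e^{-\Delta A}+\beta e^{-(d-\Delta)A}+o\big(e^{-(d-\Delta)A}\big).$$

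The same coefficients appear in terms of $\zeta=e^{-dA}[1+O(e^{-2\Delta A})]$. For $\alpha=0$, (B.1) removes the slow mode and no restriction on $\Delta$ is needed.

Now vary the profile by $\delta\phi=\delta\alpha\,e^{-\Delta A}$. The calculation of section 2.4, stopped at a cutoff, leaves only the boundary term

$$n\Lambda\,\delta M=Hv\,\delta\phi+a\,\delta Q.$$

The integrals in (2.9) and their variations converge uniformly by B.1, so the cutoff can be removed. Since $\delta Q\to0$ and $e^{(d-\Delta)A}v\to-2\nu\beta$, we obtain the first relation in (4.2).

For the second relation, (2.13) and the definitions of $N$ and $b$ give

$$1-f=\frac{Ts+\mu\rho}{d}e^{-dA}+o(e^{-dA}),$$

$$\log(Np)=-\frac1{2n}\int_A^\infty(\phi'v+y^2)\,d\tilde A=-\frac{\nu\Delta\alpha\beta}{nd}e^{-dA}+o(e^{-dA}).$$

Substituting these into $M=e^{dA}[1-f/(Np)^2]$ proves it.

#### B.3 Growth at large $\alpha$

We modify (4.1) by a non-analytic term, in the manner of [16, 9]. Let $\chi$ be a compactly supported $C^1$ function equal to $|\phi|^{d/\Delta}+|\phi|^{2d/\Delta-2}$ near zero. Replacing $p$ by $\tilde p=p-\eta\chi$ changes $p^2\Theta$ by

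$$-4n\eta\,(d\chi-\Delta\phi\chi_\phi)-\eta\,d\Delta\phi^2\chi+\eta^2(2nd\chi^2-4n^2\chi_\phi^2).$$

Near zero the first term equals $8n\nu\eta|\phi|^{2d/\Delta-2}$, which dominates $\eta^2\chi_\phi^2$ for small $\eta>0$. The remaining negative terms, and all terms away from zero, are dominated by the $\phi^4$ term in (4.1).

So $\tilde p$ also satisfies (H2), and its energy obeys $\tilde\varepsilon\ge ne^{dA_h}$ when $Y>0$. By (2.7), $\varepsilon=\tilde\varepsilon+2n\eta|\alpha|^{d/\Delta}$. This is the bound used in section 4.1.

### C Passing to the limit

Consider a sequence of profiles, labelled by $i$, that satisfies (3.2) and the bounds of section 3.2, with $\alpha_i$ bounded. Extend each profile inwards by constant $\phi$ and $y=0$. Along a subsequence:

- $A_{h,i}\to A_h$ and $\alpha_i\to\alpha$;
- $\phi_i\to\phi$ uniformly, by the $H^1$ bound and (B.1);
- $v_i\to v$ and $y_i\to y$ weakly in $L^2(e^{dA}dA)$;
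- the bounded monotone functions $M_i$ converge pointwise, by Helly's theorem.

Estimate (B.1) passes to the limit, so the limit is a profile with coefficient $\alpha$. For $q\neq0$, dominated convergence gives strong $L^2$ convergence of $e^{(d/2-1)A}j(\phi_i)$. Hence $Q_i\to Q$ pointwise and boundedly.

Let $\Lambda$ and $M$ belong to the limiting profile. Equation (2.8) for $M_i$ gives

$$2n(\Lambda M_i)'=\Lambda\Big[e^{dA}(v^2+y^2)+S_i+M_i(b_i^2-b^2)+(e^{dA}-M_i)(v_i^2+y_i^2-v^2-y^2)\Big].$$

By (3.2), $e^{dA}-M_i\ge0$. The last term in the bracket is therefore at least

$$2(e^{dA}-M_i)\big[v(v_i-v)+y(y_i-y)\big].$$

Its integral against $\Lambda$ over $[A_{h,i},A_0]$ tends to zero for any fixed $A_0$, since it pairs a strongly convergent sequence with a weakly null one. The other terms converge by dominated convergence. Thus $\liminf M_i(A_0)\ge M(A_0)$.

Finally, $\varepsilon_i\ge nM_i(A_0)$ by monotonicity. Letting $A_0\to\infty$ gives $\liminf\varepsilon_i\ge\varepsilon$.
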